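\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Set}{\mathcal{S}\mathit{et}}
\newcommand{\Ptl}{\mathsf{Ptl}_{\M}(\B)}
\newcommand{\PAlg}{\mathsf{Ptl}\mbox{-}T\mbox{-}\mathcal{A}\mathit{lg}}
\newcommand{\AlgP}{T\mbox{-}\mathcal{A}\mathit{lg}_{P}}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\id}{\mathit{id}}

\title{\bf Saturated Partial Algebras:\\ An Equational Proof of the Envelope Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
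\maketitle

\begin{abstract}
Working in the category of partial maps, we give a short proof of the theorem of Hermida and Mateus that the \emph{enveloping algebra} construction is a left adjoint, whose unit is invertible exactly at the \emph{saturated} partial algebras. Saturation says that the partial operation coequalises the pair which presents the envelope, and the theorem follows by one factorisation and one cancellation. The monad need only preserve reflexive coequalisers. We also isolate the exactness condition on which both this proof and the original one depend. It holds in every topos, it does not follow from pullback stability, and the theorem fails without it.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper starts from two results. The first is Freyd's theorem \cite{Fre96} that every \emph{paracategory} comes from restricting the composition of a category to a set of its arrows. The second is its extension to \emph{partial algebras} for a monad $T$, the main theorem of Hermida and Mateus \cite[\S5.3]{HM03}. It says that restriction of algebras to subobjects has a left adjoint, the enveloping algebra, and that the unit at a partial algebra is invertible just when that partial algebra is saturated.

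The proof in \cite{HM03} builds an internal category from the partial algebra and reads saturation as descent data over it. It then compares two coequaliser diagrams, and checks that the resulting maps are mutually inverse morphisms of partial algebras. We replace this by a calculation with partial maps. The envelope of $x:TX\pto X$ is the coequaliser $q$ of a certain pair $u,v$, and we use two observations:
\begin{itemize}
\item Saturation is the single equation $xu=xv$.
\item The restriction of an algebra $y$ to a subobject $m$ is the composite $m^{\circ}\,y\,Tm$, where $m^{\circ}$ is the partial inverse of $m$.
\end{itemize}
By the first, a saturated $x$ factors as $sq$. Cancelling $q$ shows that $s$ is the partial inverse of the insertion of generators. By the second, the equation $x=sq$ is then the statement to be proved. The three rules of calculation we need are in \S\ref{sec:maps}, and the proof is in \S\ref{sec:alg} (Theorem~\ref{thm:main}). The monad is not required to be cartesian, nor to preserve the domains of partial maps.

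The factorisation requires that $q$ remain a coequaliser among partial maps. We call such a coequaliser \emph{hereditary}. In a topos the verification takes one line (Proposition~\ref{prop:topos}). This condition is not listed in the statement in \cite{HM03}, so we account for it in \S\ref{sec:exact}, on which the proof does not depend. For pullback-stable coequalisers it is equivalent to the descent step of the original proof (Lemma~\ref{lem:descent}). That step is said in \cite{HM03} to follow from stability. It does not, and \emph{with only stability and the hypotheses in its statement, the theorem is false} (Example~\ref{ex:counter}). Over an extensive category the condition is in fact equivalent to the validity of the theorem (Proposition~\ref{prop:necessary}). Without assuming it, our calculation still decides at which partial algebras the unit is invertible (Corollary~\ref{cor:criterion}).

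The definitions and the envelope are taken from \cite{HM03}, as is the plan of inverting the unit by factoring the operation through a coequaliser. For sets, it is a familiar idea that the value of a partial operation is invariant under the relation defining the envelope. It underlies the globalisation of partial monoid actions \cite{MS04,Hol07}, and the monoidal version of Freyd's theorem due to Malherbe, Scott and Selinger \cite{MSS12}. For partial actions in general categories, Saracco and Vercruysse \cite[Theorem~3.5]{SV22} and Khrypchenko and Klock \cite{KK23} reduce globalisation to the question whether a certain square is a pullback. Our proof of the adjunction is the usual comparison on generators, as in \cite[\S3.1]{SV22}. Colimits preserved by the passage to partial maps were studied, for pushouts, by Kennaway \cite{Ken91} and Heindel \cite{Hei10}, and the word `hereditary' comes from their work.

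\section{Partial maps and hereditary coequalisers}
\label{sec:maps}

Throughout, $\B$ is a category with finite limits. We fix a class $\M$ of monos which contains the isomorphisms and is closed under composition and pullback. The locally ordered category $\Ptl$ of partial maps with domains in $\M$ is recalled in \S\ref{app:ptl}. It contains $\B$ as the subcategory of total maps.

Each $m:P\to Y$ in $\M$ has a \textbf{partial inverse} $m^{\circ}=(m,\id):Y\pto P$, with $m^{\circ}m=\id$ and $mm^{\circ}\le\id$. The partial map with domain $d$ and total part $f$ is $fd^{\circ}$.

\begin{lemma}\label{lem:rules}
For $d,m\in\M$, total maps $f,q$ and partial maps $p,r$:
\begin{align}
fd^{\circ}\le r &\iff f=rd, \tag{R1}\\
mp\le r &\iff p\le m^{\circ}r, \tag{R2}\\
d=q^{*}m &\implies mm^{\circ}q=qdd^{\circ}. \tag{R3}
\end{align}
\end{lemma}
\begin{proof}
Both sides of (R1) say that $r$ is defined on $d$, with value $f$. For (R2), compose on the left with $m^{\circ}$ in one direction and with $m$ in the other. In (R3), both composites have domain $d$ and total part $qd$.
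\end{proof}

\begin{definition}[Hereditary coequaliser]
A coequaliser $q$ of $u,v$ in $\B$ is \textbf{hereditary} if it is also their coequaliser in $\Ptl$. That is, every partial map $p$ with $pu=pv$ equals $sq$ for a unique partial map $s$.
\end{definition}

\begin{proposition}\label{prop:topos}
If partial maps are representable, that is, if the inclusion $\B\to\Ptl$ has a right adjoint, then every coequaliser is hereditary.
\end{proposition}
\begin{proof}
Left adjoints preserve coequalisers.
\end{proof}

In $\Set$ the right adjoint is $Y\mapsto Y+1$. It exists in every topos, with $\M$ all monos \cite[Theorem~1.26]{Joh77}, and by definition in every quasitopos, with $\M$ the strong monos. Further cases appear in Proposition~\ref{prop:cases}.

\section{Partial algebras and their envelopes}
\label{sec:alg}

Let $\langle T,\eta,\mu\rangle$ be a monad on $\B$. Given an algebra $y:TY\to Y$ and a map $h:X\to Y$, we write $h^{\sharp}=y\,Th$ for the unique homomorphism $TX\to Y$ with $h^{\sharp}\eta=h$.

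\subsection{Saturation as an equation}

Consider a partial map $x=\bar xd^{\circ}:TX\pto X$ with domain $d:D\to TX$. It determines two homomorphisms of free algebras $TD\to TX$,
\begin{equation}\label{eq:uv}
u=T\bar x,\qquad v=\mu\,Td,\qquad\text{for which}\qquad u\eta=\eta\bar x,\qquad v\eta=d.
\end{equation}

\begin{definition}\label{def:palg}
The partial map $x$ is a \textbf{partial $T$-algebra} if $x\eta=\id$ and $xu\le xv$. It is \textbf{saturated} if moreover $xu=xv$. A \textbf{morphism} $x\to x'$ is a total map $f$ between the carriers with $fx\le x'\,Tf$. These form the category $\PAlg$.
\end{definition}

\begin{remark}
These are the notions of \cite[\S\S5.1--5.2]{HM03}. There $T$ preserves $\M$, and the lax associative law is $x\,Tx\le x\mu$, where $Tx=u\,(Td)^{\circ}$. Composing on the right with $Td$ gives $xu\le xv$, and composing the latter with $(Td)^{\circ}$ gives the law back. Saturation is defined there by $u^{*}d=v^{*}d$. These are the domains of $xu$ and $xv$, so, given $xu\le xv$, it says that $xu=xv$.
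\end{remark}

Let $\AlgP$ be the category of pairs $(y,m)$, where $y:TY\to Y$ is an algebra and $m:P\to Y$ is in $\M$. A morphism $k:(y,m)\to(y',m')$ is a homomorphism such that $km$ factors through $m'$. We write this factorisation as $km=m'\,U(k)$.

\begin{proposition}[Induced partial algebras]\label{prop:U}
The formula
\[ U(y,m)=m^{\circ}\,y\,Tm:TP\pto P \]
defines a functor $U:\AlgP\to\PAlg$, all of whose values are saturated.
\end{proposition}
\begin{proof}
Put $x=m^{\circ}m^{\sharp}=\bar xd^{\circ}$. Then $x\eta=m^{\circ}m=\id$. The pullback which defines $x$ gives $m\bar x=m^{\sharp}d$. By \eqref{eq:uv}, the homomorphisms $m^{\sharp}u$ and $m^{\sharp}v$ therefore agree on generators. So they are equal, and $xu=xv$. For a morphism $k$, with $f=U(k)$, we have
\[ m'fx=kmm^{\circ}m^{\sharp}\le km^{\sharp}=y'\,Tm'\,Tf, \]
so $f$ is a morphism of partial algebras by (R2).
\end{proof}

\subsection{The enveloping algebra}

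We say that $\B$ has \textbf{$\M$-images} if every map factors through a least $\M$-subobject of its codomain. Suppose that $\B$ has $\M$-images and reflexive coequalisers, and that $T$ preserves the latter.

For a partial algebra $x$, the law $x\eta=\id$ provides $\eta':X\to D$ with $d\eta'=\eta$ and $\bar x\eta'=\id$. So the pair $u,v$ is reflexive, with common section $T\eta'$. Let $q:TX\to Q$ be its coequaliser in $\B$. There is a unique algebra structure $a:TQ\to Q$ which makes $q$ a coequaliser of algebras (\S\ref{app:coeq}). Put $e=q\eta:X\to Q$. Since $q$ is a homomorphism and $qu\eta=qv\eta$,
\begin{equation}\label{eq:e}
q=a\,Te,\qquad e\bar x=qd.
\end{equation}

\begin{definition}[Enveloping algebra \cite{HM03}]
The \textbf{enveloping algebra} of $x$ is $\E(x)=(a,\iota)$, where $\iota$ is the $\M$-image of $qd$.
\end{definition}

As $qd=e\bar x$ and $\bar x$ is split epi, $\iota$ is also the $\M$-image of $e$. We write $e=\iota c$.

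\begin{theorem}\label{thm:main}
Let $\B$ have $\M$-images and reflexive coequalisers, and let $T$ preserve reflexive coequalisers.
\begin{enumerate}
\item $\E$ is left adjoint to $U$, with unit $c:x\to U\E(x)$.
\item Suppose that reflexive coequalisers are hereditary. Then the unit at $x$ is an isomorphism iff $x$ is saturated.
\end{enumerate}
\end{theorem}

\begin{proof}\mbox{}\\
\noindent\underline{(1)}
Fix an object $(y,m)$, with $m:P\to Y$. For a map $f:X\to P$, put $h=mf$. Then
\begin{align*}
f\text{ is a morphism }x\to U(y,m)
&\iff fx\le m^{\circ}h^{\sharp}\\
&\iff h\bar x=h^{\sharp}d &&\text{by (R2), (R1)}\\
&\iff h^{\sharp}u=h^{\sharp}v &&\text{by \eqref{eq:uv}.}
\end{align*}
The last equation holds iff there is a homomorphism $k:Q\to Y$, necessarily unique, with $kq=h^{\sharp}$, that is, with $ke=mf$. Next, a homomorphism $k$ is a morphism $\E(x)\to(y,m)$ iff $\iota\le k^{*}m$. Since $\iota$ is the $\M$-image of $e$, this holds iff $ke=mf$ for some $f$, necessarily unique.

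So the equation $ke=mf$ is a bijection between morphisms $k:\E(x)\to(y,m)$ and morphisms $f:x\to U(y,m)$. It sends $\id$ to $c$ and $k$ to $U(k)c$. Thus $c$ is a universal arrow from $x$ to $U$.

\medskip
\noindent\underline{(2)}
If $c$ is an isomorphism of partial algebras, then $x$ is $U\E(x)$ up to renaming of the carrier. So $x$ is saturated by Proposition~\ref{prop:U}.

Conversely, let $xu=xv$. Since $q$ is hereditary, $x=sq$ for a partial map $s=\bar sm^{\circ}:Q\pto X$. In particular $d=q^{*}m$. By \eqref{eq:e} and (R3),
\[ se=x\eta=\id,\qquad\qquad esq=e\bar xd^{\circ}=qdd^{\circ}=mm^{\circ}q. \]
The first equation says that $e=me'$ for some $e'$ with $\bar se'=\id$. Cancelling $q$ in the second gives $es=mm^{\circ}$, hence $e\bar s=m$. So the split epi $\bar s$ is monic, and therefore invertible. It follows that $e\in\M$ and $s=e^{\circ}$. We may thus take $\iota=e$ and $c=\id$, and then
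\[ U\E(x)=e^{\circ}\,a\,Te=sq=x. \qedhere \]
\end{proof}

A \textbf{paracategory} is a graph with a partial composite $[w]$ for paths $w$, having the same endpoints as $w$. The composite is defined on empty paths, and $[f]=f$ for each arrow $f$. Whenever $[w]$ is defined, $[w'[w]w'']=[w'ww'']$, in the sense that if either side is defined then both are, and they agree.

\begin{corollary}[Freyd \cite{Fre96}]
Every paracategory is isomorphic to one obtained by restricting the composition of a category to a set of its arrows.
\end{corollary}
\begin{proof}
Let $\B$ be the topos of graphs on the given set of objects, and $T$ the free-category monad. The hom-sets of $TX$ are sums of finite products of those of $X$, so $T$ preserves reflexive coequalisers. For $x=[-]$, the equation $x\eta=\id$ is $[f]=f$. The equation $xu=xv$ says that $[[w_1]\cdots[w_n]]=[w_1\cdots w_n]$ whenever all the $[w_i]$ are defined, which is the last axiom used $n$ times. Apply Proposition~\ref{prop:topos} and Theorem~\ref{thm:main}.
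\end{proof}

\begin{remark}
In \cite{HM03}, $T$ is asked to preserve all coequalisers. The weaker hypothesis matters for this corollary. The free-monoid monad does not preserve the coequaliser of the two maps $1\to2$, since their images under $T$ identify only constant words.
\end{remark}

\section{The exactness condition revisited}
\label{sec:exact}

We now compare heredity with the assumptions of \cite{HM03}. In this section $\B$ and $T$ are as in the first sentence of Theorem~\ref{thm:main}, and reflexive coequalisers are stable under pullback, as they are in \cite[\S4]{HM03}.

\subsection{Heredity and descent}

\begin{lemma}\label{lem:descent}
Let $q:A\to Q$ be the coequaliser of a reflexive pair $u,v:R\to A$.
\begin{enumerate}
\item $q$ is an epimorphism in $\Ptl$.
\item A partial map $p$ with $pu=pv$ factors through $q$ iff its domain is $q^{*}m$ for some $m\in\M$.
\item $q$ is hereditary iff, for every $\M$-subobject $d:D\to A$,
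\begin{equation}
u^{*}d=v^{*}d\implies d=q^{*}m\text{ for some }m\in\M. \tag{D}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Pulling back along $m\in\M$ gives a pair $u',v'$ with coequaliser $q'$, and $\bar sm^{\circ}q=\bar sq'(q^{*}m)^{\circ}$ for every total $\bar s$.

\noindent\underline{(1)}
As $q'$ is a regular epi, $m$ is the least subobject through which $q\circ q^{*}m$ factors. So $\bar sm^{\circ}q$ determines $m$. It then determines $\bar sq'$, and hence $\bar s$.

\noindent\underline{(2)}
The condition is necessary by the formula above. If $p=f(q^{*}m)^{\circ}$, then $pu=pv$ says that $fu'=fv'$. So $f=\bar sq'$ for some $\bar s$, and $p=\bar sm^{\circ}q$.

\noindent\underline{(3)}
The domain $d$ of any $p$ with $pu=pv$ satisfies $u^{*}d=v^{*}d$. Every such $d$ arises in this way, from a partial map $A\pto1$. Now use (1) and (2).
\end{proof}

Property (D) is what the proof in \cite[\S5.3]{HM03} invokes when it descends the domain along $q$ and treats the resulting square as a pullback. Even where (D) fails, our argument settles each individual case.

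\begin{corollary}\label{cor:criterion}
Without assuming heredity, the unit at $x$ is an isomorphism iff $x$ is saturated and its domain is $q^{*}m$ for some $m\in\M$.
\end{corollary}
\begin{proof}
If the unit is invertible, then $x=c^{-1}\iota^{\circ}q$ is saturated and has domain $q^{*}\iota$. For the converse, the proof of Theorem~\ref{thm:main} uses heredity only to factor $x$ through $q$ and to cancel $q$. Lemma~\ref{lem:descent} provides both.
\end{proof}

\begin{proposition}\label{prop:cases}
Property {\rm(D)} holds for all reflexive coequalisers in each of these cases:
\begin{enumerate}
\item $\M$-subobjects have a classifier, as do the closed subobjects for a topology on a topos.
\item $\B$ is a finitary variety and $\M$ is all monos.
\item $\B$ is Barr-exact with pullback-stable countable coproducts, and $\M$ is all monos.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $u^{*}d=v^{*}d$.

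\noindent\underline{(1)}
The characteristic map of $d$ coequalises $u,v$, so it factors through $q$.

\noindent\underline{(2)}
Reflexive coequalisers are computed on underlying sets. So $D$ is a union of fibres of $q$, and is the preimage of the subalgebra $q(D)$.

\noindent\underline{(3)}
For each shape of finite zigzag, an iterated pullback of copies of $R$ gives the object of zigzags of that shape in the graph $u,v$. Let $Z$ be the coproduct of these objects, and let $k_1,k_2:K\to A$ be the image of the endpoint map $Z\to A\times A$. Zigzags can be reversed and concatenated, and coproducts and images are stable, so $K$ is an equivalence relation. Its coequaliser is $q$, so by exactness it is the kernel pair of $q$.

The pullbacks of $d$ along the two endpoint maps agree on each summand of $Z$, by induction on the length. By stability they agree on $Z$, and then on $K$. Writing $\Sigma$ for direct images, we get $q^{*}\Sigma_q d=\Sigma_{k_1}k_2^{*}d=\Sigma_{k_1}k_1^{*}d=d$.
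\end{proof}

\subsection{Necessity of the condition}

The next example uses a non-invertible bijection as a domain, like the topological example in \cite[\S3]{SV21}. Its point is that coequalisers are pullback stable in the ambient category.

\begin{example}\label{ex:counter}
Let $\B$ be the category of sets equipped with a subset of \emph{marked} elements, and of functions which preserve marks. Limits and colimits are formed on underlying sets. An element of a limit is marked if all its components are, and an element of a colimit is marked if some representative is. It follows that colimits are pullback stable. Let $\M$ consist either of all the injective maps, which are the monos, or of all the bijective maps. In both cases $\M$-images exist and are pullback stable.

Let $N$ be the two-element group with both elements marked, and let $T=N\times-$. This monad is cartesian and preserves $\M$ and all coequalisers. Let $D$ be $N$ with only the neutral element $\varepsilon$ marked, and let $d:D\to N$ be the identity function. Consider the partial map $x:T1=N\pto1$ with domain $d$.

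We have $x\eta=\id$, $u(n,n')=n$ and $v(n,n')=nn'$. Both $u^{*}d$ and $v^{*}d$ consist of all pairs, with only $(\varepsilon,\varepsilon)$ marked. So $x$ is a saturated partial algebra. But $Q=1$ and $\iota=\id$, so $U\E(x)$ is total, while $x$ is not. The unit at $x$ is not an isomorphism.
\end{example}

\begin{remark}[The hypotheses of \cite{HM03}]
The statement in \cite{HM03} assumes that coequalisers exist, that $T$ preserves them, and that $\M$ is closed under images. Example~\ref{ex:counter}, with $\M$ all monos, satisfies these. It also satisfies the standing assumptions of \cite[\S4]{HM03}, with one exception:
\begin{itemize}
\item[(S)] a transformation of parallel pairs with components in $\M$ induces a map in $\M$ between their coequalisers.
\end{itemize}
Suppose that (S) is imposed as well. If `images' means $\M$-images, the theorem is still false, since the bijective maps of Example~\ref{ex:counter} are closed under all colimits.

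If it means ordinary images, then $\M$ is all monos, as each mono is the image of an identity subobject. The diagonal and the identity of $A$ form a transformation from $\id,\id:A\to A$ to the projections $A\times A\to A$. By (S) the coequaliser of the projections is monic, so they are equal for every $A$, and $\B$ is a preorder. In particular (S) fails in $\Set$. In a preorder, parallel maps are equal and coequalisers are invertible, hence hereditary. So on this reading the statement in \cite{HM03} is a special case of Theorem~\ref{thm:main}.
\end{remark}

Finally, over an extensive category no weaker condition on $\B$ would do.

\begin{proposition}\label{prop:necessary}
Let $\B$ be extensive, with pullback-stable coequalisers, and let $\M$ be all monos. Suppose that, for every monoid $N$ in $\B$, the unit is invertible at every saturated partial $(N\times-)$-algebra. Then reflexive coequalisers are hereditary.
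\end{proposition}
\begin{proof}
Let $u_0,u_1:R\to A$ have a common section $r$ and coequaliser $g$, and let $d:D\to A$ be a mono with $u_0^{*}d=u_1^{*}d$. We verify (D). Extensivity allows us to argue by cases on the summands of a coproduct.

Put $N=\{\varepsilon\}+\{0,1\}+R$. Let $\tau:\{0,1\}+R\to\{0,1\}$ be the identity on $\{0,1\}$ and constantly $0$ on $R$. Take $\varepsilon$ as neutral element, and for $n,n'\ne\varepsilon$ set
\[ nn'=\begin{cases} n & \text{if } n\in\{0,1\},\\ ru_{\tau(n')}(n) & \text{if } n\in R.\end{cases} \]
For $n,n',n''\ne\varepsilon$ we have $(nn')n''=nn'=n(n'n'')$, because $u_jr=\id$ and $\tau(n'n'')=\tau(n')$. So $N$ is a monoid.

Let $S=\{\varepsilon\}+\{0,1\}+u_0^{*}D$. For $n'\in S$ we have $nn'\in S$ iff $n\in S$, since $u_0^{*}d=u_1^{*}d$. So the partial map $x:N\pto1$ with domain $S$ is a saturated partial algebra. Its coequaliser $q:N\to Q$ satisfies $q(n0)=q(n)=q(n1)$. Hence $qru_0=qru_1$, and $qr=kg$ for some $k$. The unit at $x$ is invertible, so $S=q^{*}\iota$. Therefore $d=r^{*}S=g^{*}(k^{*}\iota)$.
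\end{proof}

\appendix
\section{Background material}

\subsection{Partial maps}
\label{app:ptl}

We follow \cite{RR88}. A \textbf{partial map} $A\pto Y$ is a span $(d:D\to A,\ f:D\to Y)$ with $d\in\M$, taken up to isomorphism of $D$. We call $d$ its \textbf{domain} and $f$ its \textbf{total part}. Equations between domains are equations of subobjects. The composite of $(d,f)$ followed by $(m,g)$ is $(d\circ f^{*}m,\ gf')$, where $f'$ is the pullback of $f$ along $m$. We put $(d,f)\le(d_1,f_1)$ if $d=d_1j$ and $f=f_1j$ for some $j$. Composition is monotone in both variables. A map $f$ of $\B$ is identified with the \textbf{total} map $(\id,f)$.

\subsection{Reflexive coequalisers of algebras}
\label{app:coeq}

The following argument is standard. Let $T$ preserve reflexive coequalisers, and let $q:TX\to Q$ be the coequaliser in $\B$ of a reflexive pair of homomorphisms $u,v:TD\to TX$. Then $Tq$ and $T^2q$ are coequalisers too, and so are epic. Since $q\mu\,Tu=qu\mu=qv\mu=q\mu\,Tv$, there is a unique $a$ with $a\,Tq=q\mu$. The algebra laws follow by cancellation from
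\[ a\eta q=q\mu\eta=q,\qquad a\,Ta\,T^2q=q\mu\,T\mu=q\mu\mu=a\mu\,T^2q. \]
If $kq$ is a homomorphism into an algebra $y$, then $ka\,Tq=kq\mu=y\,Tk\,Tq$, so $k$ is a homomorphism. Hence $q$ is also the coequaliser of $u,v$ among algebras.

\end{document}
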